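\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Point sets of arbitrarily large density that carry no Gabor frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the density theorem, the index set of a Gabor frame for $L^2(\R^d)$ has lower Beurling density at least one. Conversely, every lattice of density at least one carries a Gabor frame, and for $d=1$ so does every uniformly discrete set of density greater than one. We show that for $d\geq 2$ no density is large enough to guarantee a frame.

Every uniformly discrete set in $\R^{2d}$, $d\geq 2$, has a uniformly discrete bounded perturbation on which no system of $d-1$ square integrable windows generates a frame. No smoothness or decay of the windows is assumed. We also show that arbitrarily small random perturbations of a lattice of density one carry no Gabor frame, and we give a periodic set of density $(2^d-1)/2$ on which every Gabor system is incomplete.

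The main tool is a truncated and mollified delta train, which transfers the topological zeros of the Zak transform to windows whose Zak transform is not continuous.\\[.2cm]
\noindent{\it Keywords.}\ \ Irregular Gabor frames, Beurling density, existence problem, delta trains, weak limits, Zak transform.\\[.1cm]
{\it 2020 Mathematics Subject Classification.}\ \ Primary 42C15; Secondary 42C30, 52C23, 94A20.
\end{abstract}
\maketitle

\section{Introduction}

In {\em signal analysis}, a function is often represented by its correlations with translated and modulated copies of one window. The representation is stable when these copies form a frame, called a Gabor frame. If the set $\Lambda\subseteq\R^{2d}$ of time-frequency shifts is prescribed, only the window remains to be designed. This leads to the {\em existence problem}: for which sets $\Lambda$ is there a window that generates a frame for $L^2(\R^d)$?

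Ramanathan and Steger \cite{RS95} and Christensen, Deng, and Heil \cite{CDH99} proved that the lower Beurling density of $\Lambda$ must be at least one; see \cite{Hei07} for the history. Two converses are classical. For lattices the density condition is sufficient, by work of Han and Wang \cite{HW01} and Bekka \cite{Bek04}. For $d=1$, Lyubarskii \cite{Lyu92} and Seip and Wallst\'en \cite{SW92} showed that the Gaussian generates a frame on every uniformly discrete set of lower density greater than one.

Recent work concerns lattices and well localized windows. By results of Jakobsen and Luef \cite{JL20} and Enstad, Thiel, and Vilalta \cite{ETV25}, a Schwartz window exists on every non-rational lattice of density greater than one and on every lattice of density greater than $d$. De Dios Pont, Liehr, and Taylor \cite{DLT26} found lattices of density greater than one, for every $d\geq2$, on which no window with continuous Zak transform generates a frame; see also \cite{CKP26,CP26}. This obstruction occurs only at bounded density, and it disappears when all square integrable windows are admitted.

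Less is known for $d\geq2$ if $\Lambda$ is not a lattice. Density alone does not make the Gaussian a frame generator, because entire functions of several variables vanish on hypersurfaces; compare \cite{Lin01}. This does not exclude a window adapted to $\Lambda$. Kreisel \cite{Kre16} obtained frames with several windows on quasicrystals. Liu, Ma, and Zheng \cite{LMZ26} proved a converse of the density theorem on a class of Delone sets for a variant that they call full Gabor frames. To our knowledge, it has remained open whether density greater than one, or greater than any constant depending on $d$, guarantees an ordinary Gabor frame on a uniformly discrete set.

In this paper we answer this question in the negative for all $d\geq 2$. Our sets have any prescribed density and lie at bounded distance from a lattice. They carry no frame even if $d-1$ arbitrary windows from $L^2(\R^d)$ are allowed.

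The proof uses an idea from operator sampling. Krahmer and Pfander \cite{KP14} showed that a delta train, which decays neither in time nor in frequency, can be replaced by a truncated and mollified copy if its effect is needed only locally in the time-frequency plane. We meet a similar difficulty. The short-time Fourier transform of a delta train is a Zak transform of the window. If this is continuous, it vanishes somewhere in every unit square spanned by a time variable and its frequency variable. For a general $L^2$ window, however, it has no point values and may have modulus one almost everywhere. A truncated and mollified train has a continuous transform for every window. We show that this transform has an approximate zero in every such square, and that the upper frame bound controls the sum of the local errors.

Section~\ref{sec:background} fixes notation and states the known results that we use, and Section~\ref{sec:results} contains our main results. In Section~\ref{sec:common} we pass from one point set to a whole family of sets. In Section~\ref{sec:trains} we test this family with localized delta trains. Section~\ref{sec:small} treats small displacements and periodic sets.

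\section{Background}\label{sec:background}

\subsection{Gabor systems}
For $z=(x,\xi)\in\R^{2d}$ let $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$. Then
\begin{equation}\label{eq:comm}
\pi(z+z')=e^{2\pi i x\cdot\xi'}\,\pi(z)\pi(z'),\qquad z'=(x',\xi').
\end{equation}
For a system of windows $g=(g_1,\dots,g_k)\in L^2(\R^d)^k$ and $f\in L^2(\R^d)$, the {\em short-time Fourier transform}
$$V_gf(z)=\big(\langle f,\pi(z)g_j\rangle\big)_{j=1}^k$$
is a continuous function from $\R^{2d}$ to $\C^k$. Inner products are linear in the first entry, and $|\cdot|$ is the Euclidean norm. For a countable family $\Lambda$ of points in $\R^{2d}$, with repetitions allowed, $(g,\Lambda)$ is a {\em Gabor frame} with bounds $0<A\leq B<\infty$ if
\begin{equation}\label{eq:frame}
A\|f\|^2\leq\sum_{\lambda\in\Lambda}|V_gf(\lambda)|^2\leq B\|f\|^2,\qquad f\in L^2(\R^d).
\end{equation}
If such a $g$ exists, we say that $\Lambda$ {\em carries a Gabor frame with $k$ windows}. When $k$ is not mentioned, $k=1$. By \eqref{eq:comm}, translating $\Lambda$ does not change the bounds.

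For $g\in L^2(\R^d)^k$ and a Schwartz function $f$ we have
\begin{equation}\label{eq:amalgam}
\sum_{m\in\Z^{2d}}\ \max_{m+[0,1]^{2d}}|V_gf|^2<\infty.
\end{equation}
This is \cite[Theorem 12.2.1]{Gro01} with the roles of function and window exchanged.

\subsection{Density and existence of Gabor frames}
A family $\Lambda$ is {\em uniformly discrete} if the distances between its members are bounded below by a positive number. It is {\em relatively separated} if the number of its members in a unit cube is uniformly bounded. Its lower Beurling density is
$$D^-(\Lambda)=\liminf_{R\to\infty}\ \inf_{z\in\R^{2d}}\frac{\#\big(\Lambda\cap(z+[0,R]^{2d})\big)}{R^{2d}}.$$
If $\limsup$ and $\sup$ give the same value, we call it the {\em density} of $\Lambda$. Moving the points by uniformly bounded amounts does not change these quantities. In the existence problem one restricts attention to uniformly discrete sets, since otherwise the density can be inflated by repeating points.

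Let $\varphi_d(t)=2^{d/4}e^{-\pi|t|^2}$, $t\in\R^d$.

\begin{theorem}\label{thm:LSW}\cite{Lyu92,SW92}
If $\Lambda\subseteq\R^2$ is uniformly discrete and $D^-(\Lambda)>1$, then $(\varphi_1,\Lambda)$ is a frame for $L^2(\R)$.
\end{theorem}

\begin{theorem}\label{thm:lattice}\cite{Bek04,GK18}
A lattice in $\R^{2d}$ carries a Gabor frame if and only if its density is at least one. If the density equals one, then every such frame is a Riesz basis.
\end{theorem}

We call $\Gamma$ a {\em weak limit of translates} of a relatively separated family $\Lambda$ if there are $t_n\in\R^{2d}$ with
$$\sum_{\lambda\in\Lambda}\psi(\lambda-t_n)\longrightarrow\sum_{\gamma\in\Gamma}\psi(\gamma)\qquad\text{for all }\psi\in C_c(\R^{2d}).$$
Every sequence of translates of a uniformly discrete set has a weakly convergent subsequence, and the lower bound on distances passes to the limit. The use of weak limits in sampling theory goes back to Beurling \cite{Beu89}. The following result is needed only for Theorem~\ref{thm:sharp}(b).

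\begin{theorem}\label{thm:GOR}\cite{GOR15}
Let $\Lambda\subseteq\R^{2d}$ be uniformly discrete. Suppose that for every weak limit $\Gamma$ of translates of $\Lambda$, the only tempered distribution $f$ for which $V_{\varphi_d}f$ is bounded and vanishes on $\Gamma$ is $f=0$. Then $(\varphi_d,\Lambda)$ is a frame.
\end{theorem}

\section{Main Results}\label{sec:results}

\subsection{Bounded displacements}
For a set $\Lambda\subseteq\R^{2d}$ and displacements $u=(u_\lambda)_{\lambda\in\Lambda}$ in $\R^{2d}$, we write
$$\Lambda(u)=(\lambda+u_\lambda)_{\lambda\in\Lambda}.$$

\begin{theorem}\label{thm:main}
Let $1\leq k<d$, let $\Lambda\subseteq\R^{2d}$ be uniformly discrete, and let $\epsilon>0$. There are displacements with $|u_\lambda|\leq\sqrt{k/2}+\epsilon$ such that $\Lambda(u)$ is uniformly discrete and $(g,\Lambda(u))$ is not a frame for any $g\in L^2(\R^d)^k$.
\end{theorem}

Thus, for $d\geq2$, no condition that is invariant under bounded displacements can guarantee a Gabor frame. Taking for $\Lambda$ a lattice and recalling Theorem~\ref{thm:LSW}, we obtain the answer to the question in the introduction.

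\begin{corollary}
For $d\geq2$ and every $\rho>0$ there is a uniformly discrete set of density $\rho$ in $\R^{2d}$ that carries no Gabor frame with $d-1$ or fewer windows. In particular, all uniformly discrete sets of sufficiently large lower density in $\R^{2d}$ carry a Gabor frame if and only if $d=1$.
\end{corollary}

Such sets also arise from random perturbations. For $1\leq k\leq d$ let
$$Q_k=\big\{(x,\xi)\in\R^{2d}:\ |x_j|,|\xi_j|\leq\tfrac12\text{ for }j\leq k,\quad x_j=\xi_j=0\text{ for }j>k\big\}.$$

\begin{theorem}\label{thm:random}
Let $\Lambda\subseteq\R^{2d}$ be any lattice. Let the $u_\lambda$ be independent and identically distributed, and assume that the support of their law is compact and contains a translate of $Q_k$. Then, almost surely, $\Lambda(u)$ carries no Gabor frame with $k$ windows.
\end{theorem}

The exceptional null set does not depend on the windows, so these may be chosen with full knowledge of $u$. For a concrete example let $d=2$, order the coordinates as $(x_1,\xi_1,x_2,\xi_2)$, and take
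$$\Lambda=\Big\{\big(m_1,\ m_2,\ b(n_1+\tfrac{m_1}2),\ b(n_2+\tfrac{m_2}2)\big):\ m,n\in\Z^2\Big\},\qquad 0<b\leq1.$$
The squares $\lambda+Q_1$ have mutual distance at least $b/2$. Pick one point uniformly at random from each square. The resulting set is uniformly discrete, has density $b^{-2}$, and almost surely carries no Gabor frame.

The next result shows that the displacements cannot be much smaller.

\begin{theorem}\label{thm:sharp}
{\rm (a)} Let $0<a<b<1$ and $\Lambda=b\Z^{2d}$. Then $(\varphi_d,\Lambda(u))$ is a frame whenever all $u_\lambda$ lie in $aQ_1$.

{\rm (b)} If a uniformly discrete set $\Lambda\subseteq\R^{2d}$ meets every closed ball of some radius $r<(\pi e)^{-1/2}$, then $(\varphi_d,\Lambda)$ is a frame.
\end{theorem}

By (a), the square of area one in Theorem~\ref{thm:random} with $k=1$ cannot be replaced by a smaller square. By (b), applied to perturbations of a fine lattice, the constant $\sqrt{1/2}\approx0.707$ in Theorem~\ref{thm:main} with $k=1$ cannot be replaced by a number below $(\pi e)^{-1/2}\approx 0.342$, in any dimension.

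\subsection{Small displacements and periodic sets}
At the critical density, arbitrarily small displacements suffice. This holds also for $d=1$.

\begin{theorem}\label{thm:critical}
Let $d\geq1$ and let $\Lambda\subseteq\R^{2d}$ be a lattice of density one. Let the $u_\lambda$ be independent and identically distributed, and assume that the support of their law is compact and contains a translate of $\epsilon Q_1$ for some $\epsilon>0$. Then, almost surely, $\Lambda(u)$ carries no Gabor frame.
\end{theorem}

So Kadec's $1/4$ theorem has no analogue for lattice Gabor bases, even if the window may be changed after the perturbation. Finally, at moderate density there are counterexamples that are finite unions of cosets of a lattice.

\begin{theorem}\label{thm:periodic}
The set
$$\Lambda_{\rm odd}=\{(m,n/2):\ m,n\in\Z^d,\ m\cdot n\text{ is odd}\}$$
has density $(2^d-1)/2$, and $\{\pi(\lambda)g\}_{\lambda\in\Lambda_{\rm odd}}$ is incomplete in $L^2(\R^d)$ for every $g\in L^2(\R^d)$.
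\end{theorem}

Incompleteness passes to subsets. Let $1,\alpha_1,\dots,\alpha_{2d}$ be rationally independent, let $0<\theta<1$, and keep the points for which $\alpha\cdot(m,n)\in[0,\theta)+\Z$. By Weyl's equidistribution theorem this gives an aperiodic cut-and-project set of density $\theta(2^d-1)/2$. Hence, for $d\geq2$, density greater than one does not guarantee a Gabor frame on a quasicrystal either.

Two related questions are not decided here: whether Theorem~\ref{thm:main} extends to $k=d\geq2$, and whether large density guarantees a frame among sets of finite local complexity.

\section{Common windows for families of point sets}\label{sec:common}

In the existence problem the window is chosen after the set. In this section we reverse the order. We construct one set that contains approximate copies of all finite patterns of displacements, so that a window for this set has to work for all patterns.

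\begin{definition}
Let $\Gamma\subseteq\R^{2d}$ be uniformly discrete and let $K\subseteq\R^{2d}$ be compact and nonempty. We call $g\in L^2(\R^d)^k$ a {\em common window} for $(\Gamma,K)$ if the systems $(g,\Gamma(v))$, $v\in K^\Gamma$, are frames with bounds $A,B$ independent of $v$.
\end{definition}

For a common window we may choose $v$ depending on $f$. Taking in each set $\gamma+K$ a point where $|V_gf|$ is smallest, respectively largest, gives
\begin{equation}\label{eq:minmax}
A\|f\|^2\leq\sum_{\gamma\in\Gamma}\min_{\gamma+K}|V_gf|^2\leq\sum_{\gamma\in\Gamma}\max_{\gamma+K}|V_gf|^2\leq B\|f\|^2,\qquad f\in L^2(\R^d).
\end{equation}
A common window for $(\Gamma,K)$ is also one for $(\Gamma,K')$ if a translate of $K'$ is contained in $K$.

The following lemma is standard for well localized windows; compare \cite{GOR15}. We include the proof because we need it for all $L^2$ windows.

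\begin{lemma}\label{lem:limit}
Let $\Lambda$ be relatively separated and let $(g,\Lambda)$, $g\in L^2(\R^d)^k$, be a frame with bounds $A,B$. If $\Gamma$ is a weak limit of translates of $\Lambda$, then $(g,\Gamma)$ is a frame with bounds $A,B$.
\end{lemma}

\begin{proof}
Let $\Lambda-t_n\to\Gamma$ weakly and let $f$ be a Schwartz function. The number of points of $\Lambda-t_n$ or of $\Gamma$ in a unit cube is bounded independently of $n$. By \eqref{eq:amalgam}, the contribution of the points outside a large ball to the sums of $|V_gf|^2$ over these families is therefore uniformly small. Since $|V_gf|^2$ is continuous,
$$\sum_{\lambda\in\Lambda}|V_gf(\lambda-t_n)|^2\longrightarrow\sum_{\gamma\in\Gamma}|V_gf(\gamma)|^2 .$$
So \eqref{eq:frame} holds on $\Gamma$ for Schwartz functions. The upper bound extends to $L^2(\R^d)$ because each finite partial sum is continuous in $f$. The map $f\mapsto V_gf|_\Gamma$ is then bounded into $\ell^2(\Gamma;\C^k)$, and the lower bound extends by continuity.
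\end{proof}

\begin{theorem}\label{thm:universal}
Let $\Lambda\subseteq\R^{2d}$ be uniformly discrete and let $K$ be compact and nonempty.

{\rm (i)} There are $u\in K^\Lambda$ and a uniformly discrete set $\Gamma$ such that every $g$ for which $(g,\Lambda(u))$ is a frame is a common window for $(\Gamma,K)$.

{\rm (ii)} If $\Lambda$ is a lattice and the $u_\lambda$ are independent with a common law of support $K$, then $u$ has this property almost surely, with $\Gamma=\Lambda$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limit} it suffices that every $\Gamma(v)$, $v\in K^\Gamma$, is a weak limit of translates of $\Lambda(u)$. We give $K^\Gamma$ the product topology, which is compact and metrizable.

(i) Let $\delta>0$ be a lower bound for the distances in $\Lambda$. Choose $t_n\to\infty$ such that $\Lambda-t_n$ converges weakly to a set $\Gamma$, possibly empty, and such that the balls $B_n$ with center $t_n$ and radius $n$ are disjoint. Let $(v^{(n)})$ be a sequence in $K^\Gamma$ that has every element of $K^\Gamma$ as a subsequential limit.

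If $\lambda\in\Lambda\cap B_n$ and $|\lambda-t_n-\gamma|<\delta/2$ for some $\gamma\in\Gamma$, then $n$ and $\gamma$ are unique, and we put $u_\lambda=v^{(n)}_\gamma$. All other $u_\lambda\in K$ are arbitrary.

Suppose that $v^{(n)}\to v$ along a subsequence. For each $\gamma\in\Gamma$ and all large $n$, exactly one point of $\Lambda-t_n$ lies within $\delta/2$ of $\gamma$. This point tends to $\gamma$, and its displacement tends to $v_\gamma$ along the subsequence. All other points of $\Lambda-t_n$ eventually lie outside any given bounded set. Since $K$ is bounded, $\Lambda(u)-t_n\to\Gamma(v)$ weakly along the subsequence.

(ii) For $\mu\in\Lambda$ let $(S_\mu u)_\lambda=u_{\lambda+\mu}$, so that $\Lambda(S_\mu u)=\Lambda(u)-\mu$. The space $K^\Lambda$ has a countable base of nonempty open sets $U$, each depending on finitely many coordinates and each of positive probability. Along a sufficiently sparse sequence of $\mu$, the events $S_\mu u\in U$ are independent, so almost surely one of them occurs. Hence $\{S_\mu u\}_{\mu\in\Lambda}$ is almost surely dense in $K^\Lambda$. Finally, $S_{\mu_n}u\to v$ implies $\Lambda(u)-\mu_n\to\Lambda(v)$ weakly.
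\end{proof}

\section{Testing frames with localized delta trains}\label{sec:trains}

We now show that \eqref{eq:minmax} is impossible for $k$ windows and $K=Q_k$. Let $E$ be the set of the $2k$ coordinate unit vectors in the directions $x_1,\xi_1,\dots,x_k,\xi_k$. For $e\in E$ and $z=(x,\xi)$ put
$$m_e(z)=\begin{cases}\exp(-2\pi i\xi_j),&\text{if $e$ points in the direction $x_j$,}\\ 1,&\text{if $e$ points in the direction $\xi_j$.}\end{cases}$$
By \eqref{eq:comm} we have $V_gf(z+e)=m_e(z)\,V_g(\pi(e)^*f)(z)$, and hence
\begin{equation}\label{eq:defect}
\big|V_gf(z+e)-m_e(z)V_gf(z)\big|=\big|V_g\big(\pi(e)^*f-f\big)(z)\big|.
\end{equation}
For the delta train $\sum_{n\in\Z^d}\delta_n$ the right side formally vanishes. Truncation and mollification leave an error, and the following lemma accounts for it on one cube at a time.

The case $\eta=0$ of the lemma is known. For $k=1$ it is the classical theorem on zeros of continuous Zak transforms \cite[Chapter 8]{Gro01}. Common zeros of several quasiperiodic functions, detected by Chern classes, are the basis of \cite{DLT26}. A different robust form of the case $k=1$ is used in \cite{NO13}.

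\begin{lemma}\label{lem:zero}
Let $R$ be a translate of $Q_k$ and let $F:R\to\C^k$ be continuous. Suppose that
$$|F(z+e)-m_e(z)F(z)|\leq\eta\qquad\text{whenever }e\in E\text{ and }z,z+e\in R.$$
Then $\min_R|F|\leq 9^k\eta$.
\end{lemma}

\begin{proof}
\noindent{\it Step 1. The exact case.}\quad
Let $\eta=0$. The functions $m_e$ are invariant under integer translations. So the identifications $(z,c)\sim(z+e,m_e(z)c)$ on opposite faces are compatible, and they turn $R\times\C$ into a complex line bundle $L$ over the torus $(\R^2/\Z^2)^k$. It is the tensor product of the pullbacks of $k$ line bundles, one on each factor $\R^2/\Z^2$. Each of these has degree $\pm1$, since $\xi_j\mapsto\exp(-2\pi i\xi_j)$ winds once around the origin. Hence $c_1(L)=\omega_1+\dots+\omega_k$, where $\omega_j$ generates the second integral cohomology group of the $j$-th factor. The Euler class of $L^{\oplus k}$ is
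$$c_1(L)^k=k!\,\omega_1\cdots\omega_k\neq0.$$
A bundle with nonzero Euler class has no nowhere vanishing continuous section \cite{MS74}. Since $F$ is a section of $L^{\oplus k}$, it has a zero.

\medskip
\noindent{\it Step 2. Correcting the boundary values.}\quad
For $e\in E$ let $R_e=\{z\in R: z+e\in R\}$, which is a face of $R$. On $R_e$ define the defect $d_e(z)=F(z+e)-m_e(z)F(z)$. The {\em correction in direction $e$} replaces $F$ by the continuous function
$$z+te\longmapsto F(z+te)-t\,d_e(z),\qquad z\in R_e,\quad 0\leq t\leq1.$$
Its defect in direction $e$ is zero. If all defects of $F$ are bounded by $\eta'$, then the correction changes $F$ by at most $\eta'$, and all new defects are bounded by $3\eta'$.

Suppose that $d_{e'}=0$ for some $e'\neq e$ and that $m_{e'}$ is constant along lines in direction $e$. For $z\in R_e\cap R_{e'}$ we then have
$$d_e(z+e')=m_{e'}(z+e)F(z+e)-m_e(z+e')m_{e'}(z)F(z)=m_{e'}(z)\,d_e(z).$$
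So the correction in direction $e$ preserves the property $d_{e'}=0$.

We apply the corrections successively, first in all frequency directions and then in all time directions. For a frequency direction $m_{e'}$ is constant, and for a time direction it does not depend on $x$. So no correction disturbs an earlier one. The result satisfies the hypothesis with $\eta=0$ and differs from $F$ by at most $(1+3+\dots+3^{2k-1})\eta\leq9^k\eta$. By Step~1 it has a zero.
\end{proof}

\begin{theorem}\label{thm:nocommon}
Let $1\leq k\leq d$ and let $\Gamma\subseteq\R^{2d}$ be uniformly discrete. Then no $g\in L^2(\R^d)^k$ is a common window for $(\Gamma,Q_k)$.
\end{theorem}

\begin{proof}
Suppose that $g$ is a common window with bounds $A,B$.

\medskip
\noindent{\it Step 1. Summing the local errors.}\quad
Let $f\in L^2(\R^d)$. By \eqref{eq:defect} and Lemma~\ref{lem:zero}, for every $\gamma\in\Gamma$,
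$$\min_{\gamma+Q_k}|V_gf|^2\leq81^k\sum_{e\in E}\ \max_{\gamma+Q_k}\big|V_g(\pi(e)^*f-f)\big|^2.$$
We sum over $\gamma$. On the left we use the lower bound in \eqref{eq:minmax} for $f$, and on the right the upper bound for $\pi(e)^*f-f$. This gives
\begin{equation}\label{eq:gap}
A\|f\|^2\leq81^kB\sum_{e\in E}\|\pi(e)^*f-f\|^2,\qquad f\in L^2(\R^d).
\end{equation}

\medskip
\noindent{\it Step 2. The test signal.}\quad
Let $\phi\neq0$ be smooth with compact support in $(0,1)^d$. For $N\in\N$ consider the truncated and mollified delta train
$$w_N(t)=\sum_{n\in\{1,\dots,N\}^d}\phi\big(N(t-n)\big).$$
Its $N^d$ summands have disjoint supports and equal norms. If $e$ is a time direction, all but $2N^{d-1}$ summands cancel in $\pi(e)^*w_N-w_N$, so
$$\|\pi(e)^*w_N-w_N\|^2=\frac2N\,\|w_N\|^2.$$
If $e$ is the direction $\xi_j$, we use that $|\exp(-2\pi it_j)-1|\leq2\pi/N$ on the support of $w_N$, so
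$$\|\pi(e)^*w_N-w_N\|^2\leq\frac{4\pi^2}{N^2}\,\|w_N\|^2.$$
With $f=w_N$, inequality \eqref{eq:gap} yields $A\leq81^kBk\,(2/N+4\pi^2/N^2)$ for every $N$. This contradicts $A>0$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:random}.}\
Let $K$ be the support of the law. By Theorem~\ref{thm:universal}(ii), almost surely every $g\in L^2(\R^d)^k$ that generates a frame on $\Lambda(u)$ is a common window for $(\Lambda,K)$, and hence for $(\Lambda,Q_k)$. By Theorem~\ref{thm:nocommon} there is no such $g$. \qed

\medskip
The hypothesis $k<d$ enters only now. It leaves a direction transversal to $Q_k$, in which the cubes can be separated at any density.

\medskip
\noindent{\it Proof of Theorem~\ref{thm:main}.}\
Call two distinct points of $\Lambda$ neighbors if their distance is at most $\sqrt{2k}+\epsilon+1$. There is $M\geq1$ such that each point has at most $M$ neighbors. Put $\delta=\epsilon/(3M)$, and let $p$ be the unit vector in the direction $x_d$.

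Enumerate $\Lambda$ and choose numbers $s_\lambda\in[0,\epsilon]$ successively, such that the $x_d$-coordinates of $\lambda+s_\lambda p$ and $\mu+s_\mu p$ differ by at least $\delta$ for every earlier neighbor $\mu$ of $\lambda$. This is possible because the excluded values of $s_\lambda$ have measure at most $2\delta M<\epsilon$.

Let $\Lambda_1=\{\lambda+s_\lambda p:\lambda\in\Lambda\}$. Since $k<d$, the coordinate $x_d$ is constant on each cube $\lambda+s_\lambda p+Q_k$. So the cubes of neighbors have distance at least $\delta$. The cubes of other pairs have distance at least one, because $Q_k$ has diameter $\sqrt{2k}$. Thus $\Lambda_1$ and all families $\Lambda_1(v)$, $v\in Q_k^{\Lambda_1}$, are uniformly discrete.

Choose $v$ according to Theorem~\ref{thm:universal}(i) for $\Lambda_1$ and $K=Q_k$. By Theorem~\ref{thm:nocommon}, $\Lambda_1(v)$ carries no Gabor frame with $k$ windows. Each point of $\Lambda$ has been moved by at most $\epsilon+\sqrt{k/2}$. \qed

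\section{Frames under small displacements and on periodic sets}\label{sec:small}

We begin with the positive statements. Part (b) adapts Beurling's argument for bandlimited functions \cite{Beu89}.

\medskip
\noindent{\it Proof of Theorem~\ref{thm:sharp}.}\
(a) First let $d=1$. Every perturbation of $b\Z^2$ with displacements in $aQ_1$ is uniformly discrete and has density $b^{-2}>1$. By Theorems~\ref{thm:LSW} and \ref{thm:universal}(ii), $\varphi_1$ is a common window for $(b\Z^2,aQ_1)$, with bounds $A,B$, say.

For $d\geq2$ write $t=(t_1,t')$. For $f\in L^2(\R^d)$ and $\mu\in b\Z^{2d-2}$ put
$$f_\mu(t_1)=\int f(t_1,t')\,\overline{\pi(\mu)\varphi_{d-1}(t')}\,dt'.$$
Then $V_{\varphi_d}f(z_1,\mu)=V_{\varphi_1}f_\mu(z_1)$ for $z_1=(x_1,\xi_1)$. The points of $\Lambda(u)$ with a given $\mu$ form a perturbation of $b\Z^2$ as above. So they contribute between $A\|f_\mu\|^2$ and $B\|f_\mu\|^2$ to the sum in \eqref{eq:frame}. Finally, $\sum_\mu\|f_\mu\|^2$ is comparable to $\|f\|^2$, since $(\varphi_{d-1},b\Z^{2d-2})$ is a tensor product of frames.

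(b) Every weak limit $\Gamma$ of translates of $\Lambda$ also meets every closed ball of radius $r$. Suppose that $V_{\varphi_d}f$ vanishes on $\Gamma$ and that $s=\sup|V_{\varphi_d}f|<\infty$. Fix $z_0\in\R^{2d}$ and identify $z=(x,\xi)$ with $x-i\xi\in\C^d$. The Bargmann transform of $\pi(z_0)^*f$ is an entire function $G$ with
$$|G(z)|=|V_{\varphi_d}f(z_0+z)|\,e^{\pi|z|^2/2};$$
see \cite[Section 3.4]{Gro01}. It has a zero $\zeta$ with $|\zeta|\leq r$, and $|G|\leq s\sqrt e$ on the ball of radius $\pi^{-1/2}$. The Schwarz lemma on a complex line through $0$ and $\zeta$ gives
$$|V_{\varphi_d}f(z_0)|=|G(0)|\leq r\sqrt{\pi e}\ s.$$
As $z_0$ is arbitrary and $r\sqrt{\pi e}<1$, we get $s=0$, that is, $f=0$. Now apply Theorem~\ref{thm:GOR}. \qed

\medskip
At density one we replace the zeros of Lemma~\ref{lem:zero} by a determinant. As in Battle's proof of the Balian--Low theorem \cite{Bat88}, the contradiction comes from the failure of time and frequency shifts to commute.

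\medskip
\noindent{\it Proof of Theorem~\ref{thm:critical}.}\
Let $Q$ be the square $[0,\epsilon]^2$ in the $(x_1,\xi_1)$-plane. By Theorem~\ref{thm:universal}(ii) it suffices to show that no $g\in L^2(\R^d)$ is a common window for $(\Lambda,Q)$. Suppose that $g$ is one, with bounds $A,B$. For $u\in Q^\Lambda$ put
$$g_{u,\lambda}=\pi(\lambda)\pi(u_\lambda)g,\qquad C_uf=\big(\langle f,g_{u,\lambda}\rangle\big)_{\lambda\in\Lambda}.$$
The vector $g_{u,\lambda}$ is a unimodular multiple of $\pi(\lambda+u_\lambda)g$.

\medskip
\noindent{\it Step 1. All perturbed systems are Riesz bases.}\quad
By Theorem~\ref{thm:lattice}, $C_0:L^2(\R^d)\to\ell^2(\Lambda)$ is invertible. If $u$ has finite support, then $C_u-C_0$ has finite rank. So $C_u$ is an injective Fredholm operator of index zero. It is therefore invertible, and $\|C_u^*c\|^2\geq A\|c\|^2$ for all $c\in\ell^2(\Lambda)$. For finitely supported $c$ this inequality involves only finitely many $u_\lambda$, so it holds for every $u\in Q^\Lambda$. Thus every $C_u$ is invertible, with $\|C_u^{-1}\|\leq A^{-1/2}$.

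For fixed $f$, the map $u\mapsto C_uf$ is continuous on $Q^\Lambda$, by dominated convergence and the upper bound in \eqref{eq:minmax}. Let $h_u=C_u^{-1}\delta_0$, where $\delta_0\in\ell^2(\Lambda)$ is the unit vector at the origin. The identity $h_{u'}-h_u=C_{u'}^{-1}(C_u-C_{u'})h_u$ shows that $h_u$ depends continuously on $u$.

For $v\in Q$ let
$$a(u,v)=\langle\pi(v)g,h_u\rangle.$$
This is the coefficient of $g_{u,0}$ in the expansion of $\pi(v)g$ in the basis $(g_{u,\lambda})_\lambda$. It is never zero, for otherwise $h_u$ would be orthogonal to the basis obtained by changing $u_0$ to $v$. Moreover, $a(u,u_0)=1$. Let $b(u,v)$ be the logarithm of $a(u,v)$ obtained by continuation from $b(u,u_0)=0$ along the segment from $u_0$ to $v$. Then $b$ is continuous, and hence uniformly continuous, on the compact space $Q^\Lambda\times Q$.

\medskip
\noindent{\it Step 2. Moving finitely many points.}\quad
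Let $(\widetilde g_\nu)_{\nu\in\Lambda}$ be the dual basis of $(\pi(\nu)g)_{\nu\in\Lambda}$. For a finite set $J\subseteq\Lambda$ and $u\in Q^\Lambda$ vanishing outside $J$, put
$$\Delta_J(u)=\det\big(\langle g_{u,\lambda},\widetilde g_\nu\rangle\big)_{\lambda,\nu\in J}.$$
Let $u'$ arise from $u$ by changing $u_\mu$ to $v$, where $\mu\in J$, and expand $g_{u',\mu}=\sum_\lambda c_\lambda g_{u,\lambda}$. Applying $\pi(\mu)^*$ shows that $c_\mu=a(S_\mu u,v)$, with $(S_\mu u)_\lambda=u_{\lambda+\mu}$ as before. The terms with $\lambda\notin J$ are orthogonal to all $\widetilde g_\nu$, $\nu\in J$. Hence
$$\Delta_J(u')=a(S_\mu u,v)\,\Delta_J(u).$$
Since $\Delta_J(0)=1$, the function $\Delta_J$ has no zero on the convex set $Q^J$. So it has a continuous logarithm $\Phi_J$, and
\begin{equation}\label{eq:increment}
\Phi_J(u')-\Phi_J(u)=b(S_\mu u,v).
\end{equation}

\medskip
\noindent{\it Step 3. Moving a large box.}\quad
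Identify $\Lambda$ with $\Z^{2d}$ by a choice of basis, order it lexicographically, and let $J$ be the box $\{-n,\dots,n\}^{2d}$. For $z\in Q$ define $u^z\in Q^\Lambda$ by $u^z_\lambda=z$ for $\lambda<0$ and $u^z_\lambda=0$ otherwise.

Let $y,z,y+z\in Q$. We pass from $y\chi_J$ to $(y+z)\chi_J$ by changing the entries in increasing order. When it is the turn of $\mu$, the current configuration $u$ satisfies $S_\mu u=u^z+y$ on $J-\mu$. Any fixed finite set is contained in $J-\mu$ for all but $o(\#J)$ of the points $\mu\in J$. By \eqref{eq:increment} and the uniform continuity of $b$,
$$\lim_{n\to\infty}\frac{\Phi_J((y+z)\chi_J)-\Phi_J(y\chi_J)}{\#J}=b(u^z+y,\,y+z)=:\beta(y,z).$$
Let $p$ and $q$ be the edges of $Q$ at the origin in the directions $x_1$ and $\xi_1$. Passing from $0$ to $(p+q)\chi_J$ through $p\chi_J$ and through $q\chi_J$ gives
\begin{equation}\label{eq:closed}
\beta(0,p)+\beta(p,q)=\beta(0,q)+\beta(q,p).
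\end{equation}

\medskip
\noindent{\it Step 4. The commutation relation.}\quad
Write $y=(y_x,y_\xi)$, and similarly for other points. By \eqref{eq:comm}, $g_{u^z+y,\lambda}$ is a unimodular multiple of $\pi(y)g_{u^z,\lambda}$, and the factor equals one for $\lambda=0$. Also $\pi(y+tz)g=e^{2\pi it\,y_x\cdot z_\xi}\pi(y)\pi(tz)g$. Comparing coefficients, we find
$$a(u^z+y,\,y+tz)=e^{2\pi it\,y_x\cdot z_\xi}\,a(u^z,tz),\qquad0\leq t\leq1.$$
Taking continuous logarithms in $t$ gives $\beta(y,z)=\beta(0,z)+2\pi i\,y_x\cdot z_\xi$. Therefore $\beta(p,q)=\beta(0,q)+2\pi i\epsilon^2$ and $\beta(q,p)=\beta(0,p)$. This contradicts \eqref{eq:closed}. \qed

\medskip
The periodic example rests on a symmetry. It is a continuous counterpart of the fact that Gabor systems over $\Z_2\times\Z_2$ are never in general linear position \cite{KPR08,Mal18}.

\medskip
\noindent{\it Proof of Theorem~\ref{thm:periodic}.}\
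The lattice $\Z^d\times\frac12\Z^d$ has density $2^d$. Of the $4^d$ residue classes of $(m,n)$ modulo $2$, exactly $(2^d-1)2^{d-1}$ have $m\cdot n$ odd. This gives the density.

We may assume $g\neq0$. Define $f$ by
$$f(t+j)=\overline{g(t-j)},\qquad t\in[0,1)^d,\quad j\in\Z^d.$$
Then $\|f\|=\|g\|$, and
$$\langle\pi(m,n/2)g,f\rangle=\int_{[0,1)^d}e^{\pi in\cdot t}\sum_{j\in\Z^d}(-1)^{n\cdot j}\,g(t+j-m)\,g(t-j)\,dt.$$
The sum converges absolutely for almost every $t$. Replacing $j$ by $m-j$ shows that it equals $(-1)^{m\cdot n}$ times itself. So it vanishes when $m\cdot n$ is odd, and $f$ is orthogonal to $\pi(\lambda)g$ for all $\lambda\in\Lambda_{\rm odd}$. \qed

\begin{thebibliography}{99}

\bibitem{Bat88} G. Battle, \emph{Heisenberg proof of the Balian--Low theorem}, Lett. Math. Phys. \textbf{15} (1988), 175--177.

\bibitem{Bek04} B. Bekka, \emph{Square integrable representations, von Neumann algebras and an application to Gabor analysis}, J. Fourier Anal. Appl. \textbf{10} (2004), 325--349.

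\bibitem{Beu89} A. Beurling, \emph{The collected works of Arne Beurling, Vol. 2: Harmonic analysis}, Birkh\"auser, Boston, 1989.

\bibitem{CKP26} A. Caragea, M. N. Kolountzakis, and G. Pfander, \emph{Tilings, packings, and the existence of Schwartz-class Gabor windows}, arXiv:2608.06679, 2026.

\bibitem{CP26} A. Caragea and G. Pfander, \emph{Schwartz-class Gabor windows and the Balian--Low classification}, arXiv:2609.06255, 2026.

\bibitem{CDH99} O. Christensen, B. Deng, and C. Heil, \emph{Density of Gabor frames}, Appl. Comput. Harmon. Anal. \textbf{7} (1999), 292--304.

\bibitem{DLT26} J. de Dios Pont, L. Liehr, and M. A. Taylor, \emph{On the existence problem of regular Gabor frames}, arXiv:2606.26052, 2026.

\bibitem{ETV25} U. Enstad, H. Thiel, and E. Vilalta, \emph{Criteria for the existence of Schwartz Gabor frames over rational lattices}, Int. Math. Res. Not. IMRN (2025).

\bibitem{Gro01} K. Gr\"ochenig, \emph{Foundations of time-frequency analysis}, Birkh\"auser, Boston, 2001.

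\bibitem{GK18} K. Gr\"ochenig and S. Koppensteiner, \emph{Gabor frames: characterizations and coarse structure}, arXiv:1803.05271, 2018.

\bibitem{GOR15} K. Gr\"ochenig, J. Ortega-Cerd\`a, and J. L. Romero, \emph{Deformation of Gabor systems}, Adv. Math. \textbf{277} (2015), 388--425.

\bibitem{HW01} D. Han and Y. Wang, \emph{Lattice tiling and the Weyl--Heisenberg frames}, Geom. Funct. Anal. \textbf{11} (2001), 742--758.

\bibitem{Hei07} C. Heil, \emph{History and evolution of the density theorem for Gabor frames}, J. Fourier Anal. Appl. \textbf{13} (2007), 113--166.

\bibitem{JL20} M. S. Jakobsen and F. Luef, \emph{Duality of Gabor frames and Heisenberg modules}, J. Noncommut. Geom. \textbf{14} (2020), 1445--1500.

\bibitem{KP14} F. Krahmer and G. E. Pfander, \emph{Local sampling and approximation of operators with bandlimited Kohn--Nirenberg symbols}, Constr. Approx. \textbf{39} (2014), 541--572.

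\bibitem{KPR08} F. Krahmer, G. E. Pfander, and P. Rashkov, \emph{Uncertainty in time-frequency representations on finite Abelian groups and applications}, Appl. Comput. Harmon. Anal. \textbf{25} (2008), 209--225.

\bibitem{Kre16} M. Kreisel, \emph{Gabor frames for quasicrystals, $K$-theory, and twisted gap labeling}, J. Funct. Anal. \textbf{270} (2016), 1001--1030.

\bibitem{Lin01} N. Lindholm, \emph{Sampling in weighted $L^p$ spaces of entire functions in $\C^n$ and estimates of the Bergman kernel}, J. Funct. Anal. \textbf{182} (2001), 390--426.

\bibitem{LMZ26} R. Liu, X. Ma, and Y. Zheng, \emph{Full Gabor frames, its existence problem, and a non-uniform Balian--Low type theorem}, arXiv:2606.19800, 2026.

\bibitem{Lyu92} Yu. I. Lyubarskii, \emph{Frames in the Bargmann space of entire functions}, Entire and subharmonic functions, Adv. Soviet Math., vol. 11, Amer. Math. Soc., 1992, pp. 167--180.

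\bibitem{Mal18} R.-D. Malikiosis, \emph{Spark deficient Gabor frames}, Pacific J. Math. \textbf{294} (2018), 159--180.

\bibitem{MS74} J. W. Milnor and J. D. Stasheff, \emph{Characteristic classes}, Princeton University Press, 1974.

\bibitem{NO13} S. Nitzan and J.-F. Olsen, \emph{A quantitative Balian--Low theorem}, J. Fourier Anal. Appl. \textbf{19} (2013), 1078--1092.

\bibitem{RS95} J. Ramanathan and T. Steger, \emph{Incompleteness of sparse coherent states}, Appl. Comput. Harmon. Anal. \textbf{2} (1995), 148--153.

\bibitem{SW92} K. Seip and R. Wallst\'en, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space. II}, J. Reine Angew. Math. \textbf{429} (1992), 107--113.

\end{thebibliography}
\end{document}
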